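\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Threshold laws for three particles with one resonant pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three particles in $\R^3$ interact through $v_{12}+\lambda(v_{13}+v_{23})$, where the pair $\{1,2\}$ has a zero energy resonance and the other pairs are subcritical. For nonpositive potentials with exponentially decaying $v_{12}$, Gridnev proved that the ground state energy leaves the continuum like $C_0t/\ln t$, where $t=\lambda-\lambda_{cr}$. We find the threshold laws of the ground and excited states for arbitrary real potentials in the scale invariant class $L^{3/2}(\R^3)$. They are governed by one mass-weighted combination of the three potentials, and this yields a necessary and sufficient condition for the law $t/\ln t$. If the potentials also lie in $L^p$ for some $p<3/2$, we obtain the energy with a relative error that is a power of $t$. The latter result extends uniformly to a pair detuned to either side of the resonance, and it describes the crossover between the linear, logarithmic and quadratic laws.
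\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A weakly bound state extends far beyond the range of the forces, and for this reason its energy approaches the continuum in a universal way. Let $t$ be the excess of the coupling constant over its critical value. Klaus and Simon \cite{ks1} showed that the ground state energy of two particles is of order $t^2$ in three dimensions, $t/|\ln t|$ in four, and $t$ in five or more. For three particles in $\R^3$ the answer depends on the pairs. A bound pair leads to the quadratic law \cite{ks2}. If no pair is bound or resonant, the threshold state is square integrable \cite{g1,bbv} and the law is linear \cite{g3}. Two resonant pairs produce the infinitely many Efimov levels \cite{efimov,yafaev,os,tamura}. This paper concerns the remaining case of exactly one resonant pair.

We use the following notation. Functions are real, $\|\cdot\|$ is the $L^2$ norm, $(f,g)=\int fg$, and $\one$ denotes a characteristic function. Hamiltonians are defined through their quadratic forms, written $H[\phi]$. Constants $C$ may change from line to line, $\kappa_+=\max(\kappa,0)$, and $f\sim g$ means $f/g\to1$.

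Take Jacobi coordinates $z=(x,y)\in\R^6$ in which $H_0=-\Delta_x-\Delta_y$ and $x$ is proportional to $r_2-r_1$, and put $\rho=|z|$. The Hamiltonian is
\begin{equation}
H(\lambda)=H_0+v_{12}+\lambda(v_{13}+v_{23}),\qquad v_{12}=V_{12}(x),\quad v_{i3}=V_{i3}(\eta_i).
\end{equation}
Here $\eta_1=x\sin\gamma_1+y\cos\gamma_1$ and $\eta_2=-x\sin\gamma_2+y\cos\gamma_2$, the scale factors being absorbed in the potentials. The angles $\gamma_i\in(0,\pi/2)$ are given by $\sin^2\gamma_1=m_2m_3/[(m_1+m_2)(m_1+m_3)]$ and by the same formula with $1\leftrightarrow2$. Throughout the paper we assume
\begin{gather}
V_{12},V_{13},V_{23}\in L^{3/2}(\R^3),\label{A1}\\
h:=-\Delta+V_{12}\ge0,\qquad -\Delta+(1+\epsilon)V_{12}\ngeq0\quad\text{for all }\epsilon>0.\label{A2}
\end{gather}
Let $\tilde\lambda$ be the largest $\lambda$ with $-\Delta+\lambda V_{i3}\ge0$ for $i=1,2$. We leave aside the case $\tilde\lambda=\infty$, in which $V_{i3}\ge0$ and nothing is ever bound. Let $E_n(\lambda)$ be the $n$-th min-max value of $H(\lambda)$, and let $\lambda_n=\inf\{\lambda>0:E_n(\lambda)<0\}$ be its threshold.

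Gridnev \cite{g3}, building on \cite{g1,g2}, proved that
\begin{equation}\label{grid}
E_1(\lambda)\sim C_0\,\frac{t}{\ln t},\qquad t=\lambda-\lambda_1\searrow0,
\end{equation}
with $C_0>0$. He assumed that all potentials are nonpositive, that $V_{12}$ is bounded and decays exponentially, and that $V_{i3}\in L^2$ and $(1+|r|)^\epsilon V_{i3}\in L^1$. As far as we know, this is the strongest rigorous result on the problem. In physics the logarithm has been obtained from Faddeev-type equations \cite{konishi}, effective field theory \cite{ssy,hs} and contact models \cite{pric}. In particular, Pricoupenko \cite{pric} gives a two-parameter refinement of (\ref{grid}), and Hongo and Son \cite{hs} include a large finite scattering length of the pair.

Theorem~\ref{th:1} below gives the threshold laws under (\ref{A1}) and (\ref{A2}) alone, for all levels, and says exactly when (\ref{grid}) holds. Theorem~\ref{th:2} assumes slightly more decay, still much less than in \cite{g3}. It provides a power remainder and allows the pair to be detuned. The universal function in it is, up to subtractions, the self-energy integral of \cite{hs}, and at resonance the formula takes the form found in \cite{pric}. What is new there is the proof for Schr\"odinger operators.

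\section{Main Results}\label{sec:2}

Put $T=H_0+v_{12}=h-\Delta_y$ and $U=v_{13}+v_{23}$. Let $\E$ be the completion of $C_0^\infty(\R^6)$ in the norm $\|\psi\|_T=\|T^{1/2}\psi\|$. A \emph{zero energy solution} is a function $\psi\in\E$ with $H(\lambda)\psi=0$. Define
\begin{gather}
\mathcal V_\lambda=V_{12}-\lambda\sum_{i=1}^2\frac{2\gamma_i}{\sin2\gamma_i}V_{i3},\\
\Lambda_\lambda(R)=\exp\Bigl(\frac1{2\pi}\int_{1<|r|<R}\frac{\mathcal V_\lambda(r)}{|r|}\,d^3r\Bigr),\qquad
L_\lambda(R)=\int_1^R\Lambda_\lambda(r)\frac{dr}r .
\end{gather}
By H\"older's inequality $\Lambda_\lambda$ is slowly varying: $\Lambda_\lambda(cR)/\Lambda_\lambda(R)\to1$ locally uniformly in $c>0$. Hence $L_\lambda$ is slowly varying and $\Lambda_\lambda=o(L_\lambda)$.

\begin{theorem}\label{th:1}
One has $0<\lambda_1<\lambda_2\le\dots<\tilde\lambda$ and $\lambda_n\to\tilde\lambda$. Let $t=\lambda-\lambda_n\searrow0$.

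(a) For $n=1$ there is $C>0$ such that
\begin{equation}\label{law}
|E_n(\lambda)|\,L_{\lambda_n}\bigl(|E_n(\lambda)|^{-1/2}\bigr)\sim Ct .
\end{equation}
Eq.~(\ref{grid}) holds with some $C_0>0$ if and only if $L_{\lambda_1}(R)/\ln R$ has a finite positive limit as $R\to\infty$. Zero is an eigenvalue of $H(\lambda_1)$ if and only if $L_{\lambda_1}(\infty)<\infty$.

(b) Let $n\ge2$. If $\lambda_n<\lambda_{n+1}$ and $H(\lambda_n)$ has a zero energy solution outside $L^2$, then (\ref{law}) holds with some $C>0$. In every other case $E_n(\lambda)\sim-Ct$ with $C>0$.
\end{theorem}

\begin{remark}
In particular (\ref{grid}) holds, whatever the signs, if the three functions $V_{ik}(r)/|r|$ are integrable at infinity. If $\mathcal V_{\lambda_1}$ has one sign near infinity, then (\ref{grid}) is equivalent to the integrability of $\mathcal V_{\lambda_1}(r)/|r|$ at infinity. For example, let $V_{i3}$ have compact support and let $V_{12}=\beta/(2|r|^2\ln|r|)$ for large $|r|$, with a well near the origin tuned to satisfy (\ref{A2}). Then $|E_1|$ is asymptotic to a constant times
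\[
t|\ln t|^{-1-\beta}\quad(\beta>-1),\qquad t/\ln|\ln t|\quad(\beta=-1),\qquad t\quad(\beta<-1).
\]
So (\ref{grid}) can fail for bounded nonpositive potentials that are $o(|r|^{-2})$. Tails of the same size decide the existence of a zero energy ground state for one particle in four dimensions \cite{hjl}.
\end{remark}

For the second theorem suppose in addition that all $V_{ik}\in L^p$ for some $1\le p<3/2$. This covers the class of \cite{g3} and all potentials bounded by $C(1+|r|)^{-2-\epsilon}$. Let $u\in\dot H^1(\R^3)$ be the positive solution of $hu=0$. For these potentials it can be normalized by $\int V_{12}u=-4\pi$, so that it behaves like $1/|x|$ at infinity.

Replace $v_{12}$ by $\mu v_{12}$. The continuum then starts at $\Sigma(\mu)=\inf\sigma(-\Delta+\mu V_{12})$. Denote the min-max values by $E_n(\lambda,\mu)$ and put
\[
\lambda_n(\mu)=\inf\{\lambda>0:E_n(\lambda,\mu)<\Sigma(\mu)\},\qquad \kappa=(\mu-1)\|\nabla u\|^2/4\pi .
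\]
The number $\kappa$ plays the role of the inverse scattering length. The universal function is
\begin{equation}\label{F}
\mathcal F(k,\kappa)=\int_{\kappa_+^2}^{\kappa_+^2+k^2}\bigl[2G(\kappa/\sqrt\tau)-\ln\tau\bigr]d\tau,\qquad
G(\beta)=\int_0^\infty\frac{\beta\,ds}{\cosh s-\beta}.
\end{equation}

\begin{theorem}\label{th:2}
Let all $V_{ik}\in L^p\cap L^{3/2}$ with $p<3/2$. Suppose that the zero energy solutions of $H(\lambda_n)$ are the multiples of one function $\psi\notin L^2$; this is always true for $n=1$. Then there are $C_1\in\R$ and $a>0$ with the following property. For $(\lambda,\mu)$ near $(\lambda_n,1)$ with $\lambda>\lambda_n(\mu)$, the binding energy $k^2=\Sigma(\mu)-E_n(\lambda,\mu)$ satisfies
\begin{equation}\label{cross}
C_0\bigl(\lambda-\lambda_n(\mu)\bigr)=\bigl[\mathcal F(k,\kappa)+C_1k^2\bigr]\bigl[1+O\bigl((k+|\kappa|)^a\bigr)\bigr],
\qquad C_0=\frac{32\pi^3|(\psi,U\psi)|}{\lambda_n^2\,(u,U\psi)^2},
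\end{equation}
with no restriction on the ratio $\kappa/k$. In particular, for $\mu=1$ and $t=\lambda-\lambda_n\searrow0$,
\begin{equation}\label{lambert}
E_n(\lambda)=\frac{C_0t}{W_{-1}(-C_0t/E_*)}\bigl[1+O(t^{a/2})\bigr],
\end{equation}
where $E_*=e^{1+C_1}$ and $W_{-1}$ is the lower real branch of the Lambert function.
\end{theorem}

\begin{remark}
Eq.~(\ref{lambert}) contains all logarithmic corrections to (\ref{grid}). The first one is $C_0t\ln|\ln t|/\ln^2t$. To interpret (\ref{cross}), note that $G(\beta)=\beta(1-\beta^2)^{-1/2}\arccos(-\beta)$ for $|\beta|<1$ and $G(\beta)=\beta(\beta^2-1)^{-1/2}\operatorname{arcosh}|\beta|$ for $\beta<-1$. Thus $G=\pi\beta(1-\beta^2)^{-1/2}+O(1)$ on $[0,1)$ and $G=-\frac12\ln(1+\beta^2)+O(1)$ on $(-\infty,0]$, which gives
\begin{equation}\label{Fsimple}
\mathcal F(k,\kappa)=k^2|\ln(k^2+\kappa^2)|+4\pi\kappa_+k+O(k^2).
\end{equation}
The linear, logarithmic and quadratic laws, which are three separate cases in Theorem~2 of \cite{g3}, are therefore regimes of one formula. We have not optimized the exponent $a$.
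\end{remark}

The proofs rest on Theorems~\ref{th:3} and \ref{th:4} in Secs.~\ref{sec:3} and \ref{sec:4}. We first collect some properties of $T$ and reduce the problem to zero energy solutions.

Let $\psi\ge0$ be a nonzero $H^1_{loc}$ solution of $h\psi=0$ or $H(\lambda)\psi=0$. Testing with $\theta^2/(\psi+\epsilon)$, $\theta\in C_0^\infty$, bounds $\nabla\ln(\psi+\epsilon)$ in $L^2_{loc}$. By Poincar\'e's inequality $\ln\psi\in H^1_{loc}$, and so $\psi>0$ a.e.

The form of $V_{12}$ is compact on $\dot H^1(\R^3)$, so by (\ref{A2}) the form of $h$ has a kernel there. This kernel contains the positive and negative parts of its elements. It is therefore spanned by one positive function $u$. Fix $\phi_0\in C_0^\infty(|x|<1/2)$ with $(\phi_0,u)=1$. The form of $h$ is coercive on the hyperplane $(\phi_0,\cdot)=0$ in $\dot H^1$. Hence, with Hardy's inequality,
\begin{equation}\label{proj}
\phi=c(y)u(x)+\phi^\perp,\quad c(y):=\int\phi_0\phi\,d^3x,\qquad
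\|\nabla_x\phi^\perp\|+\|\phi^\perp/|x|\|\le C\|\phi\|_T .
\end{equation}
Let $\|\cdot\|_{2,q}$ be the norm of $L^2(\R^3_x;L^q(\R^3_y))$, and let $\|f\|_*=\|T^{-1/2}f\|$ be the norm of the dual space $\E^*$. Since $T\ge-\Delta_y$, the Hardy and Sobolev inequalities in $y$ give
\begin{equation}\label{hardy}
\|\phi/|y|\|\le2\|\phi\|_T,\qquad \|\phi\|_{2,6}\le C\|\phi\|_T,\qquad
\|f\|_*\le\min\bigl(2\|\rho f\|,\,C\|f\|_{2,6/5}\bigr).
\end{equation}
Thus $\E\subset H^1_{loc}$, and $T^{1/2}:\E\to L^2$ is unitary. Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(\rho/R)$, $\bar\chi_R=1-\chi_R$. By the IMS localization formula and (\ref{hardy}), these cutoffs are uniformly bounded on $\E$, and $\chi_R\phi\to\phi$. In particular $\E\cap L^2=H^1$.

Because $\cos\gamma_i\ne0$, the norms of $U(x,\cdot)$ in $L^{3/2}$ are bounded uniformly in $x$. So the operators
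\[
A=|U|^{1/2}T^{-1/2},\quad B=-A^*\operatorname{sgn}(U)A,\quad P_k=k^2(T+k^2)^{-1},\quad S_k=(1-P_k)^{1/2}
\]
are bounded. As $h\ge0$ commutes with $\Delta_y$, the operator $T^{-1}P_k$ is dominated in the form sense by the convolution in $y$ with $(1-e^{-k|y|})/(4\pi|y|)$. This kernel is at most $\min(k,|y|^{-1})$. Splitting $V_{i3}$ into an integrable part and a part small in $L^{3/2}$, we get
\begin{equation}\label{omega}
\omega(k):=\|AP_k^{1/2}\|\to0\qquad(k\to0).
\end{equation}
In Theorem~\ref{th:2} we may take $6/5<p<3/2$. Put $\alpha=3/(2p)-1\in(0,1/4)$. The kernel is at most $k^{2\alpha}|y|^{2\alpha-1}$, and the Hardy--Littlewood--Sobolev inequality then gives $\omega(k)\le Ck^\alpha$.

The forms $H(\lambda)+k^2$ and $1-\lambda S_kBS_k$ are congruent, and $\|S_kBS_k-B\|\le C\omega(k)$. The HVZ theorem, valid for Rollnik and hence for $L^{3/2}$ pair potentials \cite{simon}, gives $\sigma_{ess}(H(\lambda))=[0,\infty)$ for $0\le\lambda\le\tilde\lambda$. Therefore the spectrum of $S_kBS_k$ above $1/\tilde\lambda$ is discrete, and so is that of $B$. By min-max, the eigenvalues of $B$ above $1/\tilde\lambda$ are the numbers $1/\lambda_n$ with $\lambda_n<\tilde\lambda$. The eigenvectors are $T^{1/2}\psi$, where $\psi$ is a zero energy solution. Finally, put
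\[
[f]_k^2=\bigl(f,T^{-1}(T+k^2)^{-1}f\bigr),\qquad f\in\E^* .
\]

\begin{lemma}\label{lem:red}
Let $\lambda_c=\lambda_{n_0+1}=\dots=\lambda_{n_0+m}<\tilde\lambda$ be a threshold of multiplicity exactly $m$, and let $\mathcal Z$ be its space of zero energy solutions. Let $\pi_1(k)\le\dots\le\pi_m(k)$ be the eigenvalues of the form $k^2[T\psi]_k^2$ on $(\mathcal Z,\|\cdot\|_T)$. If $\lambda\searrow\lambda_c$ and $k^2=-E_{n_0+j}(\lambda)$, then $k\to0$ and
\[
1-\lambda_c/\lambda=\pi_j(k)\bigl[1+O(\omega(k))\bigr].
\]
\end{lemma}

\begin{proof}
From $|U|\le H(\lambda_c)+C$ and min-max we have $k^2\le C(\lambda-\lambda_c)$. Let $\Pi$ be the projection onto $T^{1/2}\mathcal Z$, so that the $\pi_j$ are the eigenvalues of $\Pi P_k\Pi$ on its range. Put $B'=B(1-\Pi)$ and $X=1-\lambda S_kB'S_k$. The operator $X$ is close in norm to $1-\lambda_cB'$. So it has a uniformly bounded inverse and exactly $n_0$ negative eigenvalues. Compare the two Schur complements of
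\[
\begin{pmatrix}X&S_k\Pi\\ \Pi S_k&\lambda_c/\lambda\end{pmatrix}
\quad\text{on }L^2\oplus\operatorname{Ran}\Pi .
\]
They are $1-\lambda S_kBS_k$ and $\lambda_c/\lambda-\Pi S_kX^{-1}S_k\Pi$. Their kernels have equal dimension, and the negative index of the first exceeds that of the second by $n_0$. Hence $1-\lambda_c/\lambda$ is the $j$-th eigenvalue of $M=\Pi-\Pi S_kX^{-1}S_k\Pi$.

Now $S_kX^{-1}S_k=S_k^2+S_k^2YS_k^2$ with $Y=\lambda B'+\lambda^2B'S_kX^{-1}S_kB'$. Since $Y\Pi=\Pi Y=0$, we have $M=\Pi(P_k-P_kYP_k)\Pi$. Also $\|P_k^{1/2}Y\|\le C\|P_k^{1/2}B\|\le C\omega(k)$. So $M$ lies between $(1\pm C\omega(k))\Pi P_k\Pi$, and min-max finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemma~\ref{lem:ef}, $B$ has infinitely many eigenvalues above $1/\tilde\lambda$. Hence $0<\lambda_n<\tilde\lambda$ and $\lambda_n\to\tilde\lambda$. Fix a threshold, drop the subscripts of $\Lambda$ and $L$, and let $\psi\in\mathcal Z$. Since $\int_{S^5}|x|^{-2}=4\pi^3$, Theorem~\ref{th:3} gives a linear functional $q$ with
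\[
\int_{R<\rho<2R}\psi^2=\bigl(4\pi^3q(\psi)^2\ln2+o(1)\bigr)\Lambda(R),
\]
and $q(\psi)=0$ implies $\psi\in L^2$. So $\psi\in L^2$ exactly when $q(\psi)=0$ or $L(\infty)<\infty$. Otherwise $\int_{\rho<R}\psi^2\sim4\pi^3q(\psi)^2L(R)$.

By the spectral theorem
\[
[T\psi]_k^2=\min_{\phi\in H^1}\bigl\{\|\phi\|^2+k^{-2}\|\psi-\phi\|_T^2\bigr\}.
\]
This increases as $k$ decreases, and it is at most $\|\psi\|^2$. For a lower bound use (\ref{hardy}). For an upper bound take $\phi=\chi_{1/k}\psi$ and use Lemma~\ref{lem:T}(iii). For every $\epsilon>0$ and small $k$ the result is
\[
(1+4\epsilon^2)^{-1}\int_{\rho<\epsilon/k}\psi^2\le[T\psi]_k^2\le\int_{\rho<2/k}\psi^2+C\Lambda(1/k).
\]
Thus $[T\psi]_k^2\sim4\pi^3q(\psi)^2L(1/k)$ whenever $\psi\notin L^2$.

If $\mathcal Z\subset L^2$, every $\pi_j(k)/k^2$ has a finite positive limit. If not, $\mathcal Z\cap L^2$ has codimension one in $\mathcal Z$. Then min-max gives the same conclusion for $j<m$, and taking the trace gives $\pi_m(k)\sim Ck^2L(1/k)$. Lemma~\ref{lem:red} now proves (b).

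At $\lambda_1$ the functional $q$ is injective on $\mathcal Z$ by Theorem~\ref{th:3}, so $m=1$. The eigenvalue criterion and (\ref{law}) follow; when $L(\infty)<\infty$, Eq.~(\ref{law}) is the linear law. Since $\ln L(R)=o(\ln R)$, Eq.~(\ref{law}) implies $\ln|E_1|\sim\ln t$. Hence $t^{-1}E_1\ln t\sim2C\ln R/L(R)$ with $R=|E_1|^{-1/2}$. By continuity $R$ takes all large values, and the criterion for (\ref{grid}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Here $\Lambda$ has a positive limit, so the hypothesis holds for $n=1$ by the preceding proof. Replace $T$ by $T_\mu=H_0+\mu v_{12}-\Sigma(\mu)$. This is again $-\Delta_y$ plus a nonnegative operator in $x$, so (\ref{hardy}) and $\omega(k)\le Ck^\alpha$ hold uniformly in $\mu$. By Theorem~\ref{th:4} the eigenvalue $1/\lambda_n(\mu)$ stays uniformly isolated. Therefore Lemma~\ref{lem:red} applies to $T_\mu+\lambda U$ with uniform constants. Together with Theorem~\ref{th:4} it gives
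\[
1-\frac{\lambda_n(\mu)}\lambda=\frac{\lambda_n^2(u,U\psi)^2}{32\pi^3\|\psi\|_T^2}\bigl[\mathcal F+C_1k^2\bigr]\bigl[1+O((k+|\kappa|)^a)\bigr].
\]
In particular $\lambda=\lambda_n+O((k+|\kappa|)^a)$. Since $\|\psi\|_T^2=\lambda_n|(\psi,U\psi)|$, we obtain (\ref{cross}). At $\mu=1$ it reads $k^2\ln(E_*/k^2)=C_0t\,[1+O(k^a)]$, and inversion gives (\ref{lambert}).
\end{proof}

\section{Asymptotics of Zero Energy Solutions}\label{sec:3}

In this section only (\ref{A1}) and (\ref{A2}) are assumed.

\begin{theorem}\label{th:3}
Let $0<\lambda<\tilde\lambda$, and let $\psi\in\E$ solve $H(\lambda)\psi=0$ outside a ball. There is a number $q(\psi)$, linear in $\psi$, such that
\begin{equation}\label{asym}
\Bigl\|\Lambda_\lambda(R)^{-1/2}\psi-\frac{q(\psi)}{|x|\rho^2}\Bigr\|_{L^2(R<\rho<2R)}\to0\qquad(R\to\infty).
\end{equation}
If $q(\psi)=0$, then $\psi\in L^2$. If $\psi\ne0$ is a zero energy solution of $H(\lambda_1)$, then $q(\psi)\ne0$.
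\end{theorem}

The starting point is the identity
\begin{equation}\label{4d}
T\bigl(u\,g(\rho)\bigr)=-u\Bigl(g''+\frac3\rho g'\Bigr)-\frac{2g'}\rho\,(u+x\cdot\nabla u).
\end{equation}
Since $u$ resembles $1/|x|$, the last term is small. What remains is the radial Laplacian of $\R^4$. This accounts for the coincidence with four dimensions noticed in \cite{g3}, and it corresponds to the hyperradial index $s=1$ of \cite{pric}. We follow the solution from scale to scale by a Campanato-type iteration. Errors of second order in the potentials are summable, as in the Hartman--Wintner theorem \cite{hw}.

We write $\delta=\delta(R)$ for any nonnegative function with $\sum_{j\ge0}\sup_{2^j\le R\le2^{j+1}}\delta(R)^2<\infty$. It may change from line to line, but it never depends on $\psi$. This class is stable under summation over dyadic scales with geometrically decreasing weights. If $V\in L^{3/2}$, its $L^{3/2}$ norms on dyadic shells form a sequence in $\ell^{3/2}\subset\ell^2$. By H\"older's inequality the following quantities are therefore at most $\delta(R)$:
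\begin{equation}\label{small}
\begin{gathered}
R^{-1}\|V\|_{L^1(|r|<R)},\qquad R^{-1/2}\|V\|_{L^{6/5}(|r|<R)},\\
R^{1/2}\|V/|r|\|_{L^{6/5}(|r|>R)},\qquad R\|V/|r|^2\|_{L^1(|r|>R)} .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:u}
Let $\ell(R)$ be the mean of $|x|u$ over the sphere $|x|=R$. Then, with some $C>0$,
\begin{equation}\label{ell}
\ell(R)\sim C\exp\Bigl(-\frac1{4\pi}\int_{1<|x|<R}\frac{V_{12}}{|x|}\Bigr).
\end{equation}
For large $R$ one has $|\ell(R')/\ell(R)-1|\le\delta$ when $R\le R'\le4R$, and $\xi=u-\ell(R)/|x|$ satisfies
\begin{equation}\label{uest}
R\|\nabla\xi\|_{L^2(|x|>R)}+\|\xi\|_{L^2(|x|<R)}+\|u+x\cdot\nabla u\|_{L^2(|x|<R)}\le R^{1/2}\ell(R)\delta(R).
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_{12}$ and $e(R)=R^{1/2}\|\nabla\xi\|_{L^2(|x|>R)}$. Among all multiples of $1/|x|$, the one subtracted from $u$ minimizes this norm. On $|x|>R$ split $\xi=\xi_0+\xi_1$, where $\xi_0$ is harmonic and decaying and $\xi_1$ vanishes on the sphere. The function $\xi_0$ has no spherically symmetric component, so $(4R)^{1/2}\|\nabla\xi_0\|_{L^2(|x|>4R)}\le e(R)/4$. By the Sobolev inequality and (\ref{small}),
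\[
R^{1/2}\|\nabla\xi_1\|\le CR^{1/2}\|Vu\|_{L^{6/5}(|x|>R)}\le o(1)e(R)+\delta\,\ell(R).
\]
Hence $e(4R)\le\frac12e(R)+\delta\,\ell(R)$ for large $R$.

Newton's theorem gives
\begin{equation}\label{newton}
\ell(R)=-\frac1{4\pi}\int Vu\,\min(1,R/|x|).
\end{equation}
The difference $\ell(4R)-\ell(R)$ involves only the region $|x|>R$. Inserting $u=\ell(R)/|x|+\xi$ there, we find $|\ell(4R)-(1+\sigma)\ell(R)|\le\delta\,e(R)$, where
\[
\sigma=-\frac1{4\pi}\int\frac V{|x|}\bigl[\min(1,4R/|x|)-\min(1,R/|x|)\bigr],\qquad|\sigma|\le\delta .
\]
So Lemma~\ref{lem:seq} applies along $R=4^j$.

Its second alternative is excluded by positivity. Let $m(r)$ be the spherical mean of $\ln(|x|(u+\epsilon))$, and let $b(r)=(4\pi)^{-1}\int_{|x|>r}|V|/|x|^2=o(1/r)$. Averaging $\Delta\ln(u+\epsilon)+|\nabla\ln(u+\epsilon)|^2\le|V|$ gives $(m'+b)'\le-m'^2$. If $m'+b$ were negative somewhere, it would reach $-\infty$ at a finite radius. So $m'\ge-b$. Use Jensen's inequality and let $\epsilon\to0$, recalling that $\ln u\in H^1_{loc}$. This gives $\ell(R)\ge R^{-o(1)}$.

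Thus the first alternative holds. It gives $e\le\delta\ell$, and the sum of the $\sigma$'s telescopes to give (\ref{ell}). Radii $R'\in[R,4R]$ are covered by $e(R')\le2e(R)$ and $|\ell(R')-\ell(R)|\le\delta(\ell+e)$, the latter again from (\ref{newton}).

On a shell $r<|x|<2r$, the $L^2$ norms of $u-\ell(r)/|x|$ and $u+x\cdot\nabla u$ are at most $Cr^{1/2}e(r)$. The difference $|\ell(r)-\ell(R)|$ is at most the sum of $\delta\ell$ over the intermediate dyadic scales. Since $\ell$ varies slowly, summation over dyadic $r<R$ proves (\ref{uest}).
\end{proof}

Let $F_s$ be the spectral projection of $T$ for $[0,s^2]$. Fix a radial $\phi_1\in C_0^\infty(|y|<1/2)$ with $\int\phi_1=1$, and put $g_0=\phi_0(x)\phi_1(y)$.

\begin{lemma}\label{lem:T}
In (i) and (ii), let $f\in\E^*$ be a function vanishing for $\rho>R\ge1$.

(i) If $sR\le1$, then $\|F_sT^{-1}(f-(u,f)g_0)\|\le Cs^{1/2}R\|f\|_{2,1}$.

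(ii) If $R'>R$, then $\|(T+s^2)^{-1}f\|_{L^2(\rho>R')}\le s^{-1}e^{-s(R'-R)/2}\|f\|_*$.

(iii) Let $0<\lambda<\tilde\lambda$ and let $R$ be large. Let $\theta$ be a cutoff equal to $0$ for $\rho<R$ and to $1$ for $\rho>2R$, with $|\nabla\theta|\le C/R$. If $\phi\in\E$ and $H(\lambda)\phi=g$ for $\rho>R$, then
\[
\|\theta\phi\|_T\le CR^{-1}\|\phi\|_{L^2(R<\rho<2R)}+C\|\theta g\|_* .
\]
\end{lemma}

\begin{proof}
(i) Take $\phi=F_s\phi$ with $\|\phi\|=1$ and decompose it as in (\ref{proj}). Then $\|\one_{|x|<R}\phi^\perp\|\le CsR$, and consequently $\|c\|\,\|u\|_{L^2(|x|<R)}\le C$. The Fourier transforms in $y$ of $c$ and $\phi^\perp$ are supported in $|p_y|\le s$. Put $\bar c=(\phi,g_0)=\int c\phi_1$. Bernstein's inequality gives
\[
\|\one_{|x|<R}\phi^\perp\|_{2,\infty}\le Cs^{5/2}R,\qquad \sup_{|y|\le R}|c(y)-\bar c|\le Cs^{5/2}R\|c\| .
\]
Since $(\phi,f-(u,f)g_0)=(\phi^\perp+(c-\bar c)u,f)$, we get $\|F_s(f-(u,f)g_0)\|\le Cs^{5/2}R\|f\|_{2,1}$. Now sum over dyadic spectral intervals.

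(ii) This is Agmon's estimate \cite{agmon}. Let $\vartheta(\rho)$ grow linearly from $0$ to $s(R'-R)/2$ on $[R,R']$ and be constant on either side. For $\xi=e^\vartheta(T+s^2)^{-1}f$ the IMS formula gives $\|\xi\|_T^2+\frac34s^2\|\xi\|^2\le\|f\|_*\|\xi\|_T$, so $\|\xi\|\le s^{-1}\|f\|_*$.

(iii) Choose $\lambda'\in(\lambda,\tilde\lambda)$ with $1/\lambda'\notin\sigma(B)$. Let $\Pi'$ be the spectral projection of $B$ for $(1/\lambda',\infty)$, which has finite rank. Then $1-\lambda B\ge1-\lambda/\lambda'-C\Pi'$. If $\xi\in\E$ vanishes for $\rho<R$, then
\begin{equation}\label{coer}
\|\Pi'T^{1/2}\xi\|\le\lambda'\|\Pi'BT^{1/2}\xi\|\le C\|\one_{\rho>R}A\Pi'\|\,\|\xi\|_T .
\end{equation}
The operator norm on the right tends to zero. So $\|\xi\|_T^2\le CH(\lambda)[\xi]$ for large $R$. It remains to use $H(\lambda)[\theta\phi]=\|\phi\nabla\theta\|^2+(\theta g,\theta\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
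Write $H=H(\lambda)$, $\ell=\ell(R)$ and $|\phi|_R=R\|\phi/\rho\|_{L^2(\rho>R)}$. The radius $R$ is always large. Note that $|\phi|_R\le\|\phi\|_{L^2(\rho>R)}$ and $|\phi|_R\le2R\|\phi\|_T$.

\emph{Step 1: an approximate solution.} Put $\Theta=\bar\chi_1u\rho^{-2}$. It belongs to $\E$, because $\|ug\|_T^2=\int u^2|\nabla g|^2$ for $g\in C_0^\infty$. By (\ref{4d}), $T\Theta=4\rho^{-4}(u+x\cdot\nabla u)$ for $\rho>2$. On a shell $r<\rho<2r$, Eqs.~(\ref{small}) and (\ref{uest}) bound both $\|\rho T\Theta\|$ and $\|U\Theta\|_{2,6/5}$ by $r^{-1}\ell(r)\delta(r)$. Summing over shells and using (\ref{hardy}), we get
\begin{equation}\label{theta}
|\Theta|_R\le C\ell,\qquad R\|\theta H\Theta\|_*\le\ell\delta\quad\text{whenever }|\theta|\le\one_{\rho>R}.
\end{equation}
Define the flux $\Phi_R(\phi)=(T(u\chi_R),\phi)$. The function $T(u\chi_R)$ is supported in $R<\rho\le2R$. By (\ref{4d}) and (\ref{uest}),
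\begin{equation}\label{flux}
|\Phi_R(\phi)|\le C\ell|\phi|_R,\qquad \Phi_R(\Theta)=\int u^2\nabla\chi_R\cdot\nabla\rho^{-2}=8\pi^3\ell^2(1+O(\delta)).
\end{equation}
Now put
\[
Q(R)=\Phi_R(\psi),\quad b_R=Q(R)/\Phi_R(\Theta),\quad\psi_R=\psi-b_R\Theta,\quad e(R)=\ell\,|\psi_R|_R ,
\]
and abbreviate $D=(e(R)+\delta|Q(R)|)/\ell$.

\emph{Step 2: the remainder contracts.} Let $\xi=\bar\chi_R\psi_R$. Lemma~\ref{lem:T}(iii) and (\ref{theta}) give $R\|\xi\|_T\le CD$. Moreover
\begin{equation}\label{xi}
T\xi=f-b_R\bar\chi_RH\Theta-\lambda U\xi,\qquad f=2\nabla\chi_R\cdot\nabla\psi_R+\psi_R\Delta\chi_R .
\end{equation}
Integration by parts shows that $(u,f)=\Phi_R(\psi_R)=0$.

To bound $f$ we use $\|z\cdot\nabla\phi\|_{L^2(\rho<2R)}\le CR\|\phi\|_T$. In the decomposition (\ref{proj}) only the term $c\,x\cdot\nabla u$ needs comment. By (\ref{uest}), its norm on the set $|x|,|y|<2R$ is at most a constant times that of $cu=\phi-\phi^\perp$, which is at most $CR\|\phi\|_T$. Apply this to $\phi=\theta\psi_R$, where $\theta$ is as in Lemma~\ref{lem:T}(iii) and equals $1$ for $\rho\ge3R/2$. We obtain $\|f\|\le CR^{-2}D$. Hence $\|f\|_{2,1}\le CR^{-1/2}D$ and $\|f\|_*\le CD/R$.

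Let $K\ge4$; the constants $C$ in this step do not depend on $K$. We apply $T^{-1}=P_kT^{-1}+(T+k^2)^{-1}$ to the three terms in (\ref{xi}).

By Lemma~\ref{lem:T}(i), $\|F_sT^{-1}f\|\le C(sR)^{1/2}D$ for $2sR\le1$. The bound on $\|f\|$ extends this to all $s$. Dyadic summation gives $\|P_kT^{-1}f\|\le C(kR)^{1/2}D$. Choose $kR=K^{-1/2}$ and use Lemma~\ref{lem:T}(ii) for the other part. Then
\[
|T^{-1}f|_{KR}\le C\bigl(K^{-1/4}+K^{1/2}e^{-\sqrt K/4}\bigr)D\le CK^{-1/4}D .
\]
By (\ref{theta}), the second term contributes at most $CK\delta|Q(R)|/\ell$. For the third term choose $k=R^{-1/2}$, which gives
\[
|T^{-1}U\xi|_{KR}\le C\bigl(KR\,\omega(k)+k^{-1}\bigr)\|\xi\|_T\le C\bigl(K\omega(R^{-1/2})+R^{-1/2}\bigr)D .
\]
For $\rho>KR$ we have $\psi_{KR}=\xi-\Theta\,\Phi_{KR}(\xi)/\Phi_{KR}(\Theta)$. So $|\psi_{KR}|_{KR}\le C|\xi|_{KR}$ by (\ref{theta}) and (\ref{flux}). Fix $K$ large enough. Then, by (\ref{omega}), for all large $R$
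\begin{equation}\label{rec1}
e(KR)\le\tfrac12e(R)+\delta|Q(R)| .
\end{equation}

\emph{Step 3: evolution of the flux.} Test the equation with $u(\chi_{KR}-\chi_R)=u\chi_{KR}\bar\chi_R$:
\[
Q(KR)-Q(R)=-\lambda b_R\int Uu^2\rho^{-2}(\chi_{KR}-\chi_R)-\lambda(Uu\chi_{KR},\xi).
\]
Since $\|Uu\chi_{KR}\|_{2,6/5}\le R\ell\delta$, the last term is at most $\ell\delta D$. In the integral, integrate over $y$ first. We have $\int|U|\chi_{KR}\,d^3y\le R\delta$ for every $x$, and $\|u^2-\ell^2|x|^{-2}\|_{L^1(|x|<2KR)}\le R\ell^2\delta$. With (\ref{flux}) this yields
\begin{gather}
|Q(KR)-(1+\sigma(R))Q(R)|\le\delta\bigl(e(R)+\delta|Q(R)|\bigr),\label{rec2}\\
\sigma(R):=-\frac\lambda{8\pi^3}\int\frac{U(\chi_{KR}-\chi_R)}{|x|^2\rho^2},\qquad|\sigma|\le\delta .\nonumber
\end{gather}
Let $\zeta$ be the Jacobi coordinate orthogonal to $\eta=\eta_i$, so that $x=\pm\eta\sin\gamma_i+\zeta\cos\gamma_i$. Fourier transformation gives $\int|\zeta-\zeta_0|^{-2}(\zeta^2+m^2)^{-1}d^3\zeta=2\pi^2|\zeta_0|^{-1}\arctan(|\zeta_0|/m)$. Hence
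\[
\int\frac{d^3\zeta}{|x|^2\rho^2}=\frac{2\pi^2}{|\eta|}\,\frac{2\gamma_i}{\sin2\gamma_i}.
\]
With the factor $\bar\chi_R$ inserted, this integral is at most $C/R$ for $|\eta|\le2R$. So for $R=K^j$ the telescoping sum is
\[
\sum_{l<j}\sigma(K^l)=-\frac\lambda{4\pi}\sum_{i=1}^2\frac{2\gamma_i}{\sin2\gamma_i}\int_{1<|r|<R}\frac{V_{i3}}{|r|}+\text{const}+o(1).
\]
Apply Lemma~\ref{lem:seq} to (\ref{rec1}) and (\ref{rec2}) along $R=K^j$. In the first alternative, (\ref{ell}) shows that $b_R\ell\,\Lambda_\lambda(R)^{-1/2}$ has a limit $q\ne0$, and $|\psi_R|_R=o(|b_R|\ell)$. Together with (\ref{uest}) and slow variation, this proves (\ref{asym}) for all radii. In the second alternative $|\psi|_R$ decays like a power of $R$. Then $\psi\in L^2$ and (\ref{asym}) holds with $q=0$. Linearity of $q$ is clear from (\ref{asym}).

\emph{Step 4: the ground state.} Let $\lambda=\lambda_1$, so that $H\ge0$. Since $H[|\phi|]\le H[\phi]$, the space $\mathcal Z$ contains the positive and negative parts of its elements. We may therefore assume $\psi>0$ a.e. The form $H[\phi]$ controls the squared distance from $\phi$ to $\mathcal Z$ in $\E$, and $\|\cdot\|_{L^2(\rho<1)}$ is a norm on the finite-dimensional space $\mathcal Z$. So $H_R=H+\one_{\rho<2R}$ is coercive on $\E$, uniformly in $R\ge1$. Its inverse $\E^*\to\E$ preserves positivity, because $H_R[|\phi|]\le H_R[\phi]$.

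Take a large $R=K^j$ and put $f=\one_{\rho<2R}H_R(\bar\chi_R\Theta)$. By (\ref{theta}), $R\|H_R^{-1}f-\bar\chi_R\Theta\|_T=o(\ell)$. The functions $f_N=f\one_{|f|\le N\psi}$ converge to $f$ in the norm $\|\cdot\|_{2,6/5}$. For large $N$ the function $\psi'=H_R^{-1}f_N$ thus obeys the same estimate. It solves $H\psi'=0$ for $\rho>2R$, so it satisfies (\ref{rec1}) and (\ref{rec2}) from the radius $KR$ on. At that radius it has $Q=(8\pi^3+o(1))\ell^2$ and $e=o(\ell^2)$. Hence the first alternative holds, and $q(\psi')\ne0$. Finally,
\[
|\psi'|\le NH_R^{-1}(\one_{\rho<2R}\psi)=N\psi ,
\]
which forces $q(\psi)\ne0$.
\end{proof}

\begin{lemma}\label{lem:seq}
For $j\ge j_0$ let $Q_j\in\R$, $e_j\ge0$, $|\sigma_j|\le\delta_j\le1/12$ and $\sum\delta_j^2<\infty$. Suppose that
\[
e_{j+1}\le\tfrac12e_j+\delta_j|Q_j|,\qquad|Q_{j+1}-(1+\sigma_j)Q_j|\le\delta_j(e_j+\delta_j|Q_j|).
\]
If $e_j<|Q_j|$ for one $j$, then $e_j/Q_j$ is square summable from there on, and $Q_j\exp(-\sum_{l<j}\sigma_l)$ has a finite nonzero limit. Otherwise $|Q_j|\le e_j=O((3/4)^j)$.
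\end{lemma}

\begin{proof}
If $r_j=e_j/|Q_j|<1$, then $|Q_{j+1}|\ge\frac34|Q_j|$ and $r_{j+1}\le\frac23r_j+\frac43\delta_j<1$. So $(r_j)\in\ell^2$, and $\ln(Q_{j+1}/Q_j)-\sigma_j=O(\delta_jr_j+\delta_j^2)$ is summable. If $|Q_j|\le e_j$ for all $j$, then $e_{j+1}\le\frac34e_j$.
\end{proof}

It remains to show that all thresholds lie below $\tilde\lambda$. This is the Efimov effect, known for potentials with power decay \cite{yafaev,os,tamura}. To cover $L^{3/2}$ we build trial functions from Efimov's zero range solution \cite{efimov}.

\begin{lemma}\label{lem:ef}
$E_n(\tilde\lambda)<0$ for every $n$.
\end{lemma}

\begin{proof}
We may suppose that $\tilde\lambda V_{13}$ satisfies (\ref{A2}), with resonance function $\tilde u$. Write $\eta=\eta_1$, $\gamma=\gamma_1$, $|x|=\rho\sin\theta$ and $|\eta|=\rho\sin\theta'$. Since $2\gamma>\sin2\gamma$, the equation $s\cosh(\pi s/2)=2\sinh(s\gamma)/\sin2\gamma$ has a root $s>0$. Choose $F\in C_0^\infty(\R)$ with $\int F'^2<s^2\int F^2$, and set
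\[
\Psi=\rho^{-2}F(\ln\rho)\bigl[Y(\theta)+Y(\theta')\bigr],\qquad Y(\theta)=\frac{\sinh s(\pi/2-\theta)}{\sin2\theta}.
\]
For $x,\eta\ne0$ one has $\Delta\Psi=\rho^{-4}(F''+s^2F)[Y(\theta)+Y(\theta')]$. So $-\int_{x,\eta\ne0}\Psi\Delta\Psi<0$. Near $x=0$, $\Psi=\Psi_1/|x|+\Psi_2$ with smooth $\Psi_{1,2}$. At $x=0$ we have $\theta'=\pi/2-\gamma$, and the equation for $s$ says that $\Psi_2$ vanishes there. The same holds near $\eta=0$. Thus $g=|x||\eta|\Psi$ is of class $C^{1,1}$, with compact support in $\R^6\setminus\{0\}$.

Put $\Gamma=|\nabla g|^2-\frac12\sin\gamma\,\nabla_x\cdot\nabla_\eta g^2$, the mixed derivative being taken in the coordinates $(x,\eta)$. For $J=u(x)\tilde u(\eta)$, integration by parts gives
\[
(H_0+v_{12}+\tilde\lambda v_{13})[Jg]=\int J^2\Gamma .
\]
Do the same calculation for $J=(|x||\eta|)^{-1}$ on the set $|x|,|\eta|>\epsilon$. Each boundary term is $\epsilon^{-2}$ times the flux of a continuous field through a sphere of radius $\epsilon$, so it tends to zero. Hence $\int|x|^{-2}|\eta|^{-2}\Gamma=-\int\Psi\Delta\Psi<0$.

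By Lemma~\ref{lem:u}, $u_R(x)=Ru(Rx)/\ell(R)$ tends to $1/|x|$ in $L^2_{loc}$ and in $L^6(|x|>c)$ for each $c>0$. The same is true of $\tilde u_R$. After scaling, $H(\tilde\lambda)[u\tilde u\,g(\cdot/R)]$ is a positive multiple of
\[
\int u_R^2\tilde u_R^2\,\Gamma+\tilde\lambda\int u_R^2\tilde u_R^2\,g^2R^2V_{23}(R\eta_2).
\]
The first integral has a negative limit. On the support of $g$, either $|\eta|>c$ or $|x|>c$. In the former region integrate over $\eta$ at fixed $x$. The second integral over this region is then at most
\[
CR^{-1}\|V_{23}\|_{L^1(|r|<CR)}+C\|\tilde u_R-|\eta|^{-1}\|^2_{L^6(|\eta|>c)}\to0 .
\]
The other region is symmetric. So the energy is negative for all large $R$, and widely separated values of $R$ give trial functions with disjoint supports.
\end{proof}

\section{Uniform Asymptotics Near the Resonance}\label{sec:4}

We now assume the hypotheses of Theorem~\ref{th:2}. The objects $\|\cdot\|_T$, $A$, $B$, $P_s$, $F_s$ and $[\,\cdot\,]_s$ are formed with $T_\mu=H_0+\mu v_{12}-\Sigma(\mu)$. All constants are uniform for $\mu$ near $1$. We put $\varepsilon=k+|\kappa|$, and $a$ denotes a positive exponent that may decrease from line to line.

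\begin{theorem}\label{th:4}
For $\mu$ near $1$, $1/\lambda_n(\mu)$ is a simple, uniformly isolated eigenvalue of $B$, and $\lambda_n(\mu)=\lambda_n+O(|\kappa|^a)$. Let $\psi_\mu$ be the corresponding solution of $T_\mu\psi_\mu=f_\mu:=-\lambda_n(\mu)U\psi_\mu$ with $\|\psi_\mu\|_T=1$. Then the integral $Q=(u,f_1)$ converges absolutely, $Q\ne0$, and for some constant $C_1$
\[
32\pi^3k^2[f_\mu]_k^2=Q^2\bigl[\mathcal F(k,\kappa)+C_1k^2\bigr]\bigl[1+O(\varepsilon^a)\bigr]\qquad(\varepsilon\to0).
\]
\end{theorem}

For $\mu>1$ let $u_\mu$ be the ground state of $h_\mu=-\Delta+\mu V_{12}$, normalized by $(\phi_0,u_\mu)=1$. For $\mu\le1$ put $u_\mu=u$. Then (\ref{proj}) holds uniformly with $u_\mu$ in place of $u$. For $\mu<1$ this follows from $h_\mu\ge\mu h$. For $\mu>1$ it follows because $h_\mu-\Sigma(\mu)$ annihilates $u_\mu$ and remains coercive on the hyperplane $(\phi_0,\cdot)=0$. So Lemma~\ref{lem:T}(i), with $u_\mu$ for $u$, and Lemma~\ref{lem:T}(ii) hold uniformly. Put
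\[
w(R)=R(1+\kappa_+R)^{-1/2}.
\]

\begin{lemma}\label{lem:mu}
One has $\Sigma(\mu)=O(\kappa^2)$, $\|\nabla(u_\mu-u)\|\le C|\kappa|^a$ and $\|u_\mu\|_{L^2(|x|<R)}\le CR^{-1/2}w(R)$. For some constant $C_2$,
\begin{equation}\label{g0}
32\pi^3k^2[g_0]_k^2=\bigl[\mathcal F(k,\kappa)+C_2k^2\bigr]\bigl[1+O(\varepsilon^a)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_{12}$ and $\mathfrak b(s)=-(-\Delta+s^2)^{-1/2}V(-\Delta+s^2)^{-1/2}$. This operator is compact. The estimate following (\ref{omega}) gives $\|\mathfrak b(s)-\mathfrak b(0)\|\le Cs^\alpha$. For small $s$ its largest eigenvalue $\beta(s)$ is thus simple and isolated, with $\beta(0)=1$. Write the normalized eigenvector as $(-\Delta+s^2)^{1/2}\xi_s$ with $\xi_s>0$. Then, by the same estimate,
\[
(-\Delta+s^2)\xi_s=-V\xi_s/\beta(s),\qquad\xi_0=u/\|\nabla u\|,\qquad\|\nabla(\xi_s-\xi_0)\|\le Cs^\alpha .
\]
Apply the IMS formula to this equation with the weight $\min(|x|,M)^{1/2-\alpha}$, cut off inside a large fixed ball. Hardy's inequality absorbs the gradient of the weight, and the tail of $V$ is small in $L^{3/2}$. Letting $M\to\infty$ gives $\||x|^{1/2-\alpha}\xi_s\|_6\le C$. Since $\|V\|_{L^{6/5}(|x|<r)}\le Cr^{1/2-2\alpha}$, it follows that $\|V\xi_s\|_1\le C$ and $\int_{|x|>r}|V\xi_s|\le Cr^{-\alpha}$. By (\ref{ell}) and (\ref{newton}), $\int Vu=-4\pi\ell(\infty)\ne0$, which justifies our normalization of $u$.

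Splitting the next integral at $|x|=r$ and optimizing in $r$, we get
\[
\int e^{-ip\cdot x}V\xi_s=-4\pi/\|\nabla u\|+O((|p|+s)^a).
\]
Plancherel's theorem and the Feynman--Hellmann formula now give
\[
\|\xi_s\|^2=\frac{2\pi+O(s^a)}{s\|\nabla u\|^2},\qquad\beta'(s)=-2s\beta(s)\|\xi_s\|^2=-\frac{4\pi+O(s^a)}{\|\nabla u\|^2}.
\]
For $\mu>1$ we have $\Sigma(\mu)=-s_0^2$ with $\mu\beta(s_0)=1$, so $s_0=\kappa(1+O(\kappa^a))$ and $u_\mu=\xi_{s_0}/(\phi_0,\xi_{s_0})$. Also $\xi_s\le C|x|^{-1}*|V\xi_s|$ gives $\|\xi_s\|^2_{L^2(|x|<R)}\le CR$. The statements about $\Sigma$ and $u_\mu$ follow.

Let $J_\mu(s)=(\phi_0,(h_\mu-\Sigma(\mu)+s^2)^{-1}\phi_0)$ and $s'=(s^2-\Sigma(\mu))^{1/2}$. Separating the top eigenvalue of $\mathfrak b(s')$ and integrating $\beta'$, we find
\begin{equation}\label{J}
J_\mu(s)=\frac{(\phi_0,\xi_{s'})^2}{1-\mu\beta(s')}+O(1)=\frac{1+O((s+|\kappa|)^a)}{4\pi\bigl(\sqrt{s^2+\kappa_+^2}-\kappa\bigr)} .
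\end{equation}
For $\mu>1$ we used here $s'-s_0=s^2/(s'+s_0)$, so that replacing $s_0$ by $\kappa$ causes only a relative error.

Let $m(|p|)=|\int e^{-ip\cdot y}\phi_1|^2$. A Fourier transform in $y$ and an integration by parts give
\begin{align*}
k^2[g_0]_k^2&=\frac1{2\pi^2}\int_0^\infty p^2m(p)\bigl[J_\mu(p)-J_\mu(\sqrt{p^2+k^2})\bigr]dp\\
&=\frac1{4\pi^2}\int_0^{k^2}d\tau'\int_0^\infty(pm)'J_\mu(\sqrt{p^2+\tau'})\,dp .
\end{align*}
Split the inner integral at $p_0=\varepsilon^{1/5}$. For $p>p_0$, the resolvent identity allows us to replace the last factor by $J_1(p)$ with an error $O(\varepsilon p_0^{-4})$. By (\ref{J}) this part equals $-(4\pi)^{-1}\ln p_0+\text{const}+O(\varepsilon^a)$. For $p<p_0$ use (\ref{J}), put $\tau=\tau'+\kappa_+^2$, and substitute $p=\sqrt\tau\sinh s$:
\[
\int_0^{p_0}\frac{dp}{\sqrt{p^2+\tau}-\kappa}=\ln\frac{2p_0}{\sqrt\tau}+G(\kappa/\sqrt\tau)+O(\varepsilon/p_0).
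\]
Both parts are positive and the first is large, so all errors are relative errors $O(\varepsilon^a)$ of the sum. The terms $\ln p_0$ cancel, and integration over $\tau$ gives (\ref{g0}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
\emph{Step 1: continuity in $\mu$.} Let $\mathcal K_\mu=AA^*=|U|^{1/2}T_\mu^{-1}|U|^{1/2}$. Replacing $T_\mu^{-1}$ by $(T_\mu+s^2)^{-1}$ changes it by $O(s^{2\alpha})$. The resolvent identity then gives $\|\mathcal K_\mu-\mathcal K_1\|\le C(s^{2\alpha}+|\kappa|s^{-4})$ for $s\le1$. Choosing $s=|\kappa|^{1/5}$, we get $\|\mathcal K_\mu^{1/2}-\mathcal K_1^{1/2}\|\le\|\mathcal K_\mu-\mathcal K_1\|^{1/2}\le C|\kappa|^a$.

The polar decomposition $A=\mathcal K_\mu^{1/2}O$ identifies $B$, off its kernel, with $-\mathcal K_\mu^{1/2}\operatorname{sgn}(U)\mathcal K_\mu^{1/2}$. Perturbation theory for the latter operator proves the statements about $\lambda_n(\mu)$. With a suitable choice of sign it also shows that $\varphi_\mu:=|U|^{1/2}\psi_\mu=\mathcal K_\mu^{1/2}OT_\mu^{1/2}\psi_\mu$ satisfies
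\begin{equation}\label{cont}
\|\varphi_\mu-\varphi_1\|\le C|\kappa|^a .
\end{equation}
Likewise $A\Pi'A^*$ is norm continuous at $\mu=1$. So by (\ref{coer}), Lemma~\ref{lem:T}(iii) holds uniformly.

\emph{Step 2: estimates for sources.} For small $s$ and $\kappa$, Eqs.~(\ref{Fsimple}) and (\ref{g0}) give
\begin{equation}\label{size}
C^{-1}\le s\,w(1/s)\,[g_0]_s\le C|\ln s|^{1/2}.
\end{equation}
Let $f=|U|^{1/2}\varphi$ with $\varphi\in L^2$. The bound on $\omega$ says that
\begin{equation}\label{glob}
[f]_s\le Cs^{\alpha-1}\|\varphi\| .
\end{equation}
Suppose that $\varphi$ vanishes for $\rho>R$, where $1\le R\le1/s$. By H\"older's inequality $\|f\|_{2,1}\le CR^{1/2-\alpha}\|\varphi\|$. Hence $|(u_\mu,f)|\le CR^{-\alpha}w(R)\|\varphi\|$ by Lemma~\ref{lem:mu}. We have
\[
[f]_s\le|(u_\mu,f)|[g_0]_s+\|F_{1/R}T_\mu^{-1}(f-(u_\mu,f)g_0)\|+\|(1-F_{1/R})T_\mu^{-1}f\| .
\]
The last term is at most $\sqrt2\,[f]_{1/R}$. By Lemma~\ref{lem:T}(i) and (\ref{glob}), the last two terms are at most $CR^{1-\alpha}\|\varphi\|$. Since $R/w(R)$ is nondecreasing, (\ref{size}) gives $R\le Cw(R)[g_0]_s$. Therefore
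\begin{equation}\label{loc}
[f]_s\le CR^{-\alpha}w(R)[g_0]_s\|\varphi\| .
\end{equation}
For $R=1/s$, Eq.~(\ref{glob}) shows that (\ref{loc}) holds with no condition on the support.

\emph{Step 3: uniform decay.} We claim that, with $\nu=\alpha/2$,
\begin{equation}\label{decay}
\|\one_{\rho>r}\varphi_\mu\|\le Cr^\nu/w(r)\qquad(r\ge1).
\end{equation}
The bound is trivial for $\nu=1$. Assume it for some $\nu$, and put $s=r^{-1+\alpha/4}$ with $r$ large. Cut $f_\mu$ into dyadic shells up to the radius $1/s$ and one exterior piece. Then (\ref{size}) and (\ref{loc}) give
\[
s[f_\mu]_s\le C(\ln r)^{3/2}r^{(\nu-\alpha)_+}/w(1/s)\le Cr^{(\nu-\alpha)_++\alpha/2}/w(r),
\]
where we used $w(1/s)\ge w(r)/(sr)$. Next write
\[
\psi_\mu=P_s\psi_\mu+(T_\mu+s^2)^{-1}\one_{\rho>r}f_\mu+(T_\mu+s^2)^{-1}\one_{\rho<r}f_\mu .
\]
For the first term use (\ref{hardy}) and $\|P_s\psi_\mu\|_T\le s[f_\mu]_s$. For the second use (\ref{glob}), and for the third Lemma~\ref{lem:T}(ii). With Lemma~\ref{lem:T}(iii) we get
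\[
\|\one_{\rho>4r}\varphi_\mu\|\le\frac Cr\|\psi_\mu\|_{L^2(2r<\rho<4r)}\le C\Bigl(s[f_\mu]_s+\frac{r^{\nu-\alpha}}{w(r)}+e^{-sr/2}\Bigr).
\]
So (\ref{decay}) holds with $\nu$ replaced by $(\nu-\alpha)_++\alpha/2$. Finitely many repetitions prove the claim. In particular $\int_{\rho>R}|uf_1|\le CR^{-\alpha/2}$, so the integral $Q$ converges absolutely.

\emph{Step 4: the constant term.} Put $N=[g_0]_k$; by (\ref{size}), $N\ge C^{-1}$. Let $1\le R\le\varepsilon^{-\theta}$, where $\theta>0$ is fixed and sufficiently small. The function $\varphi_1$ also obeys (\ref{decay}) with the present $w$, because $w(r)\le r$. Summing (\ref{loc}) over shells, we obtain $[f_1]_k\le CN$ and
\[
[\one_{\rho>R}f_\mu]_k+[\one_{\rho>R}f_1]_k\le CR^{-\alpha/2}N .
\]
By (\ref{cont}) and (\ref{loc}), $[\one_{\rho<R}(f_\mu-f_1)]_k\le CR|\kappa|^aN$. Hence $[f_\mu-f_1]_k\le CR^{-\alpha/2}N$. By Lemma~\ref{lem:mu} and Hardy's inequality,
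\[
(u_\mu,\one_{\rho<R}f_1)=Q+O(R^{-\alpha/2}+R^{3/2}|\kappa|^a)=Q+O(R^{-\alpha/2}).
\]
Let $g=f_1-Qg_0$, which does not depend on $k$ or $\mu$, and let $s=R^{-4}$. Apply Lemma~\ref{lem:T}(i) to $\one_{\rho<R}f_1$. With the preceding estimates it gives
\[
[F_sg]_k\le CR^{-\alpha/2}N+Cs^{1/2}R^{3/2}\le CR^{-\alpha/2}N .
\]
Compare $Z=T_\mu^{-1}(T_\mu+k^2)^{-1}$ with $Z'=(T_\mu+s^4)^{-2}$. Since $k^2\le s^4$, we have $0\le Z-Z'\le F_sZ+2s^2Z$. Thus $(g,(Z-Z')g)\le CR^{-\alpha}N^2$. The Cauchy--Schwarz inequality for the form $Z-Z'$ now yields
\[
[f_1]_k^2=Q^2N^2+(g+2Qg_0,Zg)=Q^2N^2+(g+2Qg_0,Z'g)+O(R^{-\alpha/2}N^2).
\]
The functions $g$ and $g_0$ lie in $H^{-1}$, and $(T_\mu+s^4)^{-1}:H^{-1}\to H^1$ has norm $O(s^{-4})$. So replacing $T_\mu$ by $T_1$ in $Z'$ costs $O(|\kappa|R^{48})$. For small $\theta$ we arrive at
\begin{equation}\label{d}
[f_\mu]_k^2=Q^2N^2+d(R)+O(R^{-\alpha/2}N^2)\qquad(1\le R\le\varepsilon^{-\theta}),
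\end{equation}
where $d(R)=(g+2Qg_0,(T_1+R^{-16})^{-2}g)$ depends on neither $k$ nor $\mu$.

Use (\ref{d}) with $\mu=1$ and $k=(2R)^{-1/\theta}$ at two radii $R$ and $R'\in[R,2R]$. This gives $d(R')-d(R)=O(R^{-\alpha/2}\ln R)$. So $d(R)$ converges at this rate to a limit $d$. Taking $R=\varepsilon^{-\theta}$ in (\ref{d}), we conclude that
\[
[f_\mu]_k^2=Q^2N^2+d+O(\varepsilon^aN^2).
\]
If $Q$ vanished, $[f_1]_k$ would stay bounded as $k\to0$ at $\mu=1$, and $\psi_1$ would be in $L^2$. So $Q\ne0$, and (\ref{g0}) gives the theorem with $C_1=C_2+32\pi^3d/Q^2$.
\end{proof}

\end{document}
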